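\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tq}{\tilde{\mathfrak{q}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}

\title{\sffamily\bfseries A short proof of the Koymans--Pagano theorem\\ on nilpotent extensions}
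\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano established the strong form of Malle's conjecture, over every number field, for the regular representation of a nilpotent group whose elements of least prime order are central. We give a short proof. To each extension we attach a tuple of ideals, and a twist by Kummer characters shows that the number of extensions per tuple is periodic. It then remains to count ideals in ray classes. The existence of one extension is quoted from Shafarevich; the rest uses no class field theory, duality theorem or complex analysis.
\end{abstract}

\section{Introduction}
Fix a number field $K$, an algebraic closure $\overline{K}$ and a finite nilpotent group $G \neq 1$. Denote by $p$ the least prime factor of $\# G$ and by $|\cdot|$ the absolute norm of an ideal. We study
\[
N(X, G, K) := \#\{L \subseteq \overline{K} : L/K \text{ Galois}, \ \Gal(L/K) \cong G, \ |\Disc(L/K)| \leq X\}.
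\]
The strong form of Malle's conjecture \cite{Malle1, Malle2} predicts that
\begin{equation}
\label{eMalle}
N(X, G, K) \sim c X^{a(G)} (\log X)^{b(G, K) - 1}, \qquad a(G) = \frac{p}{(p - 1) \# G},
\end{equation}
for some $c > 0$. Here $b(G, K)$ counts the orbits of $G_K := \Gal(\overline{K}/K)$, acting through the cyclotomic character, on the conjugacy classes of elements of order $p$. On the elements themselves this is a free action of $\Gal(K(\zeta_p)/K)$, with
\[
i(G, K) := \frac{\#\{g \in G : \ord(g) = p\}}{[K(\zeta_p) : K]}
\]
orbits. Hence $b(G, K) = i(G, K)$ when these elements are central. Our purpose is to give a simple proof of the main theorem of Koymans and Pagano \cite[Theorem 1.1]{KP}.

\begin{theorem}[Koymans--Pagano]
\label{tMain}
If every element of order $p$ lies in the center of $G$, then \eqref{eMalle} holds, with $b(G, K) = i(G, K)$ and $c > 0$.
\end{theorem}

Examples are the generalized quaternion groups and their products with nilpotent groups of odd order. The constant $c$ is given by the convergent series \eqref{eConstant}. For abelian groups one recovers a theorem of Wright \cite{Wright}.

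\begin{corollary}[Wright]
\label{cWright}
The asymptotic \eqref{eMalle} holds, with $c > 0$, whenever $G$ is abelian.
\end{corollary}

Without any hypothesis on the center, the exponent $a(G)$ is correct by Kl\"uners--Malle \cite{KM}, and Kl\"uners \cite{Kluners} gave an upper bound that is sharp up to a power of $\log X$. The following refinement \cite[Theorem 1.3]{KP} is a step in our proof of Theorem \ref{tMain}.

\begin{theorem}[Koymans--Pagano]
\label{tUpper}
For every finite nilpotent group $G \neq 1$ we have
\[
N(X, G, K) \ll X^{a(G)} (\log X)^{i(G, K) - 1}.
\]
\end{theorem}

The proof of Theorem \ref{tMain} in \cite{KP} parametrizes all $G$-extensions by solving a tower of embedding problems. It then controls the bad primes by Poitou--Tate duality and evaluates the resulting sums by the Selberg--Delange method. Alberts, Lemke Oliver, Wang and Wood \cite[Corollary 1.2 and Theorem 1.11]{ALOWW} later treated all nilpotent permutation groups whose elements of minimal index commute. They build on Alberts--O'Dorney \cite{AO}, and thereby on Poitou--Tate duality, Poisson summation and a Tauberian theorem. Alberts and Bucur \cite{AB} reach further groups, with power saving error terms, by means of multiple Dirichlet series. We do not recover these generalizations.

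Our simplification comes from comparing sets of extensions without ever determining their size. Write the discriminant as $\fd \cdot N_{K(\zeta_p)/K}(\fa_1 \cdots \fa_r)^{1/a(G)}$, where $r = i(G, K)$ and the ideals $\fa_i$ of $K(\zeta_p)$ record the primes not dividing $\# G$ with inertia of order $p$. The remaining factor $\fd$ lies in a sparse set. Multiplying an $\fa_i$ by an element $\alpha \equiv 1 \bmod (\# G)^3$ corresponds to twisting by a Kummer character, and this does not disturb $\fd$. So, as long as no $\fa_i$ is trivial, the number of extensions with given invariants depends only on $\fd$ and on the ray classes of the $\fa_i$. Each $\fa_i$ now runs through a set of positive density, and the power of $\log X$ arises as it does when one counts $r$-tuples of integers with bounded product.

Several ideas are borrowed. From \cite{KP} we take the overall plan: record the images of inertia generators by squarefree ideals, single out those of order $p$, obtain surjectivity from non-trivial coordinates, and finish by dominated convergence. Central twists and induction along a central series are used in \cite{KM, Kluners}, and Lemma \ref{lRigid} is a crude form of the bounds found there. Kummer theory over $K(\zeta_p)$ was applied to these counting problems by Cohen, Diaz y Diaz and Olivier \cite{CDO} and in \cite{KM}. Agboola \cite{Agboola}, following McCulloh and Foster, counts tame abelian extensions through ray classes of squarefree ideals in cyclotomic extensions of $K$. The contribution of this note is the comparison in Proposition \ref{pPeriodic}, which makes the parametrization of \cite{KP}, the duality theorem and the $L$-functions unnecessary.

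Section \ref{sPrelim} lists the results that we quote and proves two lemmas. The comparison is carried out in Section \ref{sCompare}, tuples of ideals are counted in Section \ref{sAna}, and the theorems follow in Section \ref{sProof}.

\section{Preliminaries and setup}
\label{sPrelim}
Put
\[
n := \# G, \qquad k := n(1 - 1/p) = 1/a(G), \qquad r := i(G, K), \qquad F := K(\zeta_p), \qquad \Delta := \Gal(F/K).
\]
Note that $k$ is an integer and that $\gcd(n, p - 1) = 1$. Define $\varepsilon: \Delta \hookrightarrow \FF_p^\times$ by $\delta(\zeta_p) = \zeta_p^{\varepsilon(\delta)}$. Choose $h_1, \dots, h_r \in G$ of order $p$ such that each element of order $p$ equals $h_i^{\varepsilon(\delta)}$ for exactly one pair $(i, \delta)$. Throughout, primes are finite, ideals are non-zero, homomorphisms are continuous, and implied constants may depend on $G$ and $K$.

For $\alpha \in F^\times$, the notation $\alpha \equiv 1 \bmod n^3$ means that $v_{\mathfrak{P}}(\alpha - 1) \geq v_{\mathfrak{P}}(n^3)$ for all primes $\mathfrak{P} \mid n$ of $F$. The ray class group $\Cl$ is the group of fractional ideals of $F$ coprime to $n$, modulo the ideals $(\alpha)$ with $\alpha \equiv 1 \bmod n^3$. We quote three classical theorems.

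\begin{itemize}
\item \emph{Hermite} \cite[Chapter III, Theorem 2.13]{Neukirch}. Only finitely many extensions of $K$ of a given degree are unramified outside a given finite set of primes.
\item \emph{Weber} \cite[Chapter VI, Theorems 1 and 3]{Lang}. The group $\Cl$ is finite. Every class contains $\rho x + O(x^{1 - 1/[F : \Q]})$ integral ideals of norm at most $x$, where $\rho > 0$ does not depend on the class. (This is a lattice point count.)
\item \emph{Shafarevich} \cite[Theorem 9.6.1]{NSW}. Every finite solvable group is a Galois group over $K$.
\end{itemize}

As in \cite{KP}, the last of these serves only to show that $c \neq 0$. For Corollary \ref{cWright} one can use cyclotomic fields in its place.

We also need the basic facts on ramification \cite[Chapters II and III]{Neukirch}. For each prime $\fq$ of $K$ fix a prime of $\overline{K}$ above it. Let $I_\fq \subseteq G_K$ be its inertia group and $\tq$ its restriction to $F$. If $\fq \nmid n$, then $I_\fq \subseteq G_F$, and every homomorphism from $I_\fq$ to a group of order dividing $n$ factors through the tame quotient of $I_\fq$. This quotient is procyclic, and Frobenius acts on it by raising to the power $|\fq|$. Let $\tau_\fq \in I_\fq$ map to a topological generator.

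For $\alpha \in F^\times$ define the Kummer character $\kappa_\alpha: G_F \to \FF_p$ by $\sigma(\sqrt[p]{\alpha}) = \zeta_p^{\kappa_\alpha(\sigma)} \sqrt[p]{\alpha}$. For $\fq \nmid n$, it vanishes on $I_\fq$ exactly when $p \mid v_{\tq}(\alpha)$. Thus the homomorphism $\alpha \mapsto \kappa_\alpha(\tau_\fq)$ is a non-zero multiple of $v_{\tq} \bmod p$, and we normalize the generator $\tau_\fq$ so that
\begin{equation}
\label{eTau}
\kappa_\alpha(\tau_\fq) = v_{\tq}(\alpha) \bmod p \qquad \text{for all } \alpha \in F^\times.
\end{equation}

For an epimorphism $\psi: G_K \to G$, let $\Disc(\psi)$ be the relative discriminant of the field that it cuts out. Its valuation at any prime $\fq$ depends only on $\psi|_{I_\fq}$, because the local different is unchanged by an unramified base change. In the tame case we have
\begin{equation}
\label{eTame}
v_\fq(\Disc(\psi)) = n \left(1 - \frac{1}{\ord(\psi(\tau_\fq))}\right) \qquad (\fq \nmid n).
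\end{equation}

Apart from the appeal to Shafarevich, nilpotency is used only in the next lemma.

\begin{lemma}
\label{lRigid}
There is a constant $B = B(G, K)$ such that at most $B$ homomorphisms $G_K \to G$ take any prescribed family of values at the elements $\tau_\fq$, $\fq \nmid n$.
\end{lemma}

\begin{proof}
Let $1 = Z_0 \subseteq \dots \subseteq Z_s = G$ be the upper central series. Suppose that $\psi$ and $\psi'$ take the prescribed values and agree modulo $Z_{j + 1}$. Since $Z_{j + 1}/Z_j$ is central in $G/Z_j$, the map $\sigma \mapsto \psi'(\sigma) \psi(\sigma)^{-1} Z_j$ is a homomorphism $G_K \to Z_{j + 1}/Z_j$. It is unramified at every $\fq \nmid n$. By Hermite's theorem there is only a finite number $B_j$ of such homomorphisms. So $\psi \bmod Z_{j + 1}$ leaves at most $B_j$ choices for $\psi \bmod Z_j$, and we take $B = B_0 \cdots B_{s - 1}$.
\end{proof}

For a fractional ideal $\fa$ of $F$ and a prime $\fq \nmid n$ of $K$, set
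\[
w_\fq(\fa) := \sum_{\delta \in \Delta} \varepsilon(\delta) \, v_{\delta \tq}(\fa) \in \FF_p.
\]
This is additive in $\fa$. When $\zeta_p \in K$ it is simply the valuation modulo $p$.

\begin{lemma}
\label{lKummer}
Let $\alpha \in F^\times$ with $\alpha \equiv 1 \bmod n^3$. There is a homomorphism $\chi_\alpha: G_K \to \FF_p$ that vanishes on $I_\fq$ for all $\fq \mid n$ and satisfies $\chi_\alpha(\tau_\fq) = w_\fq((\alpha))$ for all $\fq \nmid n$.
\end{lemma}

\begin{proof}
Let $\chi_\alpha$ be the transfer $G_K \to G_F^{\mathrm{ab}}$ followed by $\kappa_\alpha$. Lift each $\delta \in \Delta$ to $\gamma_\delta \in G_K$. As $G_F$ is normal in $G_K$, for $\sigma \in G_F$ we have
\[
\chi_\alpha(\sigma) = \sum_{\delta \in \Delta} \kappa_\alpha(\gamma_\delta \sigma \gamma_\delta^{-1}) = \sum_{\delta \in \Delta} \varepsilon(\delta) \, \kappa_{\delta^{-1} \alpha}(\sigma),
\]
where the second equality holds because $\gamma_\delta^{-1}(\sqrt[p]{\alpha})$ is a $p$-th root of $\delta^{-1} \alpha$. Together with \eqref{eTau}, this gives the value at $\tau_\fq$.

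Now let $\fq \mid n$. Each $\delta^{-1} \alpha$ is $1$ modulo $n^3$, so it is a $p$-th power in the completion $F_{\tq}$, by Hensel's lemma for $T^p - \delta^{-1} \alpha$ at $T = 1$. Hence $\chi_\alpha$ vanishes on $I_\fq \cap G_F$. The index of this subgroup in $I_\fq$ divides $p - 1$, so $\chi_\alpha$ vanishes on $I_\fq$.
\end{proof}

\section{The comparison}
\label{sCompare}
Let $\mathcal{D}$ be the set of integral ideals $\fd$ of $K$ such that, for each $\fq \nmid n$, either $v_\fq(\fd) = 0$ or $v_\fq(\fd) > k$. Let $\mathcal{J}$ be the monoid of tuples $\ba = (\fa_1, \dots, \fa_r)$ of integral ideals of $F$ coprime to $n$. Each tuple has a class in $\Cl^r$, and we put
\[
\Nm \ba := N_{F/K}(\fa_1 \cdots \fa_r), \qquad |\ba| := |\Nm \ba| = |\fa_1| \cdots |\fa_r|.
\]
Call $\ba$ \emph{$\fd$-admissible} if $\Nm \ba$ is squarefree and coprime to $\fd$. Call it \emph{full} if no $\fa_i$ equals $(1)$.

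For $\fd \in \mathcal{D}$ and $\fd$-admissible $\ba$, let $E(\fd, \ba)$ be the set of epimorphisms $\psi: G_K \to G$ with
\begin{align}
\Disc(\psi) &= \fd \cdot (\Nm \ba)^k, \label{eDisc} \\
\psi(\tau_\fq) &= \prod_{i = 1}^r h_i^{w_\fq(\fa_i)} \qquad \text{for all } \fq \nmid n\fd. \label{eInertia}
\end{align}
The product in \eqref{eInertia} is trivial if $\fq \nmid \Nm \ba$. Suppose that $\fq \mid \Nm \ba$. As $\Nm \ba$ is squarefree, exactly one prime above $\fq$ occurs in $\ba$; it occurs once, in a single $\fa_i$, and it has residue degree one over $\fq$. So $\fq$ splits completely in $F$, this prime is $\delta \tq$ for a unique $\delta \in \Delta$, and the product equals $h_i^{\varepsilon(\delta)}$.

\begin{proposition}
\label{pPartition}
Every epimorphism $G_K \to G$ lies in exactly one of the sets $E(\fd, \ba)$. Moreover $\# E(\fd, \ba) \leq B n^{\omega(\fd)}$, where $\omega(\fd)$ is the number of primes dividing $\fd$.
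\end{proposition}

\begin{proof}
Given $\psi$, let $Q$ be the set of primes $\fq \nmid n$ for which $\psi(\tau_\fq)$ has order $p$. By \eqref{eTame} and the minimality of $p$, these primes have exponent $k$ in $\Disc(\psi)$, and all other $\fq \nmid n$ have exponent $0$ or greater than $k$. So \eqref{eDisc} forces $\Nm \ba = \prod_{\fq \in Q} \fq$, and it then determines an ideal $\fd \in \mathcal{D}$ coprime to this product.

Let $\fq \in Q$. Conjugation by the image of a Frobenius element raises $\psi(\tau_\fq)$ to the power $|\fq|$, so $|\fq|^n \equiv 1 \bmod p$. Since $\gcd(n, p - 1) = 1$, we get $|\fq| \equiv 1 \bmod p$, which means that $\fq$ splits completely in $F$. Write $\psi(\tau_\fq) = h_i^{\varepsilon(\delta)}$. Then \eqref{eInertia} holds at $\fq$ precisely when the prime of $\ba$ above $\fq$ is $\delta \tq$ and is placed in $\fa_i$. This shows that $\ba$ exists and is unique.

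On $E(\fd, \ba)$, condition \eqref{eInertia} fixes all but at most $\omega(\fd)$ of the values $\psi(\tau_\fq)$. The bound therefore follows from Lemma \ref{lRigid}.
\end{proof}

We come to the main step.

\begin{proposition}
\label{pPeriodic}
Assume that $h_1, \dots, h_r$ are central. Let $\fd \in \mathcal{D}$, and let $\ba$ and $\ba'$ be $\fd$-admissible tuples with the same class in $\Cl^r$. If $\ba'$ is full, then
\[
\# E(\fd, \ba) \leq \# E(\fd, \ba').
\]
\end{proposition}

\begin{proof}
Write $\fa_i' = \alpha_i \fa_i$ with $\alpha_i \equiv 1 \bmod n^3$. For $\psi \in E(\fd, \ba)$ define
\[
\psi'(\sigma) := \psi(\sigma) \prod_{i = 1}^r h_i^{\chi_{\alpha_i}(\sigma)}.
\]
This is a homomorphism because the $h_i$ are central, and $\psi \mapsto \psi'$ is injective. It suffices to show that $\psi' \in E(\fd, \ba')$.

By Lemma \ref{lKummer} we have $\chi_{\alpha_i}(\tau_\fq) = w_\fq(\fa_i') - w_\fq(\fa_i)$ for all $\fq \nmid n$. So $\psi'$ satisfies \eqref{eInertia} for $\ba'$. Since $\ba'$ is full, the image of $\psi'$ contains a generator of each $\langle h_i \rangle$. It then contains every $\psi(\sigma)$ too, so $\psi'$ is surjective.

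At the primes $\fq \nmid n\fd$, equation \eqref{eDisc} for $\psi'$ and $\ba'$ now follows from \eqref{eTame}. If $\fq \mid n\fd$, then every $\chi_{\alpha_i}$ vanishes on $I_\fq$: for $\fq \mid n$ this is part of Lemma \ref{lKummer}, and otherwise $w_\fq(\fa_i') = w_\fq(\fa_i) = 0$ by admissibility. So $\psi'$ and $\psi$ agree on $I_\fq$, and $v_\fq(\Disc(\psi')) = v_\fq(\Disc(\psi)) = v_\fq(\fd)$.
\end{proof}

\section{Analytic considerations}
\label{sAna}
We first count all tuples in a class, and then the admissible ones.

\begin{lemma}
\label{lTuples}
Let $j \geq 1$ and $C_1, \dots, C_j \in \Cl$. The number $A_j(x)$ of tuples of integral ideals $\fa_1 \in C_1, \dots, \fa_j \in C_j$ with $|\fa_1| \cdots |\fa_j| \leq x$ satisfies
\[
A_j(x) \sim \frac{\rho^j}{(j - 1)!} \, x (\log x)^{j - 1}.
\]
\end{lemma}

\begin{proof}
The case $j = 1$ is Weber's theorem. Assume the result for $j$. We have $A_{j + 1}(x) = \sum_\fa A_j(x/|\fa|)$, where $\fa$ runs over the $O(x)$ integral ideals in $C_{j + 1}$ of norm at most $x$. For any $\eta > 0$,
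\[
\left|A_j(y) - \frac{\rho^j}{(j - 1)!} \, y (\log y)^{j - 1}\right| \leq \eta \, y (\log y)^{j - 1} + O_\eta(1) \qquad (y \geq 1).
\]
Sum this over $y = x/|\fa|$. The last term contributes $O_\eta(x)$, while Weber's theorem and partial summation give
\[
\sum_\fa \frac{x}{|\fa|} \left(\log \frac{x}{|\fa|}\right)^{j - 1} \sim \rho x \int_1^x \left(\log \frac{x}{t}\right)^{j - 1} \frac{dt}{t} = \frac{\rho}{j} \, x (\log x)^j.
\]
Letting $\eta \to 0$ completes the induction.
\end{proof}

Put $W(x) := x (\log x)^{r - 1}$. For $C \in \Cl^r$, let $A(x, C)$ count the $\ba \in \mathcal{J}$ of class $C$ with $|\ba| \leq x$. This vanishes for $x < 1$, so Lemma \ref{lTuples} yields
\begin{equation}
\label{eUniform}
A(x/t, C) \ll W(x)/t \qquad \text{uniformly for } t \geq 1 \text{ and } x \geq 3.
\end{equation}
The lemma with $j = r - 1$ also shows that only $o(W(x))$ tuples with $|\ba| \leq x$ fail to be full. (For $r = 1$ there is just one such tuple.)

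The next lemma is the usual convolution argument for counting squarefree numbers.

\begin{lemma}
\label{lSieve}
For each $\fd \in \mathcal{D}$ there is $\lambda(\fd) > 0$ such that, for every $C \in \Cl^r$, the number of $\fd$-admissible tuples $\ba$ of class $C$ with $|\ba| \leq x$ is asymptotic to $\lambda(\fd) W(x)$.
\end{lemma}

\begin{proof}
The commutative monoid $\mathcal{J}$ is freely generated by the tuples $P$ with one entry prime and the others equal to $(1)$. For $\fq \nmid n$, let $\mathcal{P}_\fq$ be the set of those lying above $\fq$; it has at most $r \cdot \# \Delta < n$ elements. Let $\mathcal{P}_\fq'$ be the subset of $\fd$-admissible ones. As formal series over $\mathcal{J}$,
\[
\sum_{\ba \ \fd\text{-admissible}} \ba = \prod_{\fq \nmid n} \Big(1 + \sum_{P \in \mathcal{P}_\fq'} P\Big) = \Big(\prod_{\fq \nmid n} R_\fq\Big) \sum_{\ba \in \mathcal{J}} \ba, \qquad R_\fq := \Big(1 + \sum_{P \in \mathcal{P}_\fq'} P\Big) \prod_{P \in \mathcal{P}_\fq} (1 - P).
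\]
Expand $\prod_\fq R_\fq = \sum_{\be \in \mathcal{J}} u(\be) \be$ with $u(\be) \in \Z$, and write $[\be]$ for the class of $\be$. The number we want is
\begin{equation}
\label{eConvolution}
\sum_{\be \in \mathcal{J}} u(\be) \, A\big(x/|\be|, \, C [\be]^{-1}\big).
\end{equation}

If $\fq \nmid n\fd$, then $\mathcal{P}_\fq'$ consists exactly of the $P \in \mathcal{P}_\fq$ with $|P| = |\fq|$, and these cancel in $R_\fq$. So $R_\fq - 1$ is a sum of $O(1)$ terms $\pm \be$ with $|\be| \geq |\fq|^2$. Therefore $\sum_\be |u(\be)|/|\be|$ converges, and
\[
\sum_{\be \in \mathcal{J}} \frac{u(\be)}{|\be|} = \prod_{\fq \nmid n} \Bigg[\Big(1 + \sum_{P \in \mathcal{P}_\fq'} \frac{1}{|P|}\Big) \prod_{P \in \mathcal{P}_\fq} \Big(1 - \frac{1}{|P|}\Big)\Bigg] > 0,
\]
since the product converges absolutely and has positive factors. Divide \eqref{eConvolution} by $W(x)$. By \eqref{eUniform} and dominated convergence we may let $x \to \infty$ term by term. Lemma \ref{lTuples} then gives the limit $\lambda(\fd) = \frac{\rho^r}{(r - 1)!} \sum_\be u(\be)/|\be|$.
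\end{proof}

\section{Proof of the main theorems}
\label{sProof}
Put $x := X^{1/k}$. Each field counted by $N(X, G, K)$ is cut out by $\# \Aut(G)$ epimorphisms. So Proposition \ref{pPartition} gives
\begin{equation}
\label{eSplit}
\# \Aut(G) \cdot N(X, G, K) = \sum_{\fd \in \mathcal{D}} S_\fd(x), \qquad S_\fd(x) := \sum_{\substack{\ba \ \fd\text{-admissible} \\ |\ba| \leq x/|\fd|^{1/k}}} \# E(\fd, \ba).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tUpper}]
By Proposition \ref{pPartition} and \eqref{eUniform},
\begin{equation}
\label{eDominate}
\frac{S_\fd(x)}{W(x)} \ll \frac{n^{\omega(\fd)}}{|\fd|^{1/k}} \qquad \text{uniformly for } \fd \in \mathcal{D} \text{ and } x \geq 3.
\end{equation}
The right hand side is summable, because the definition of $\mathcal{D}$ gives
\[
\sum_{\fd \in \mathcal{D}} \frac{n^{\omega(\fd)}}{|\fd|^{1/k}} = \prod_{\fq \mid n} \Big(1 + n \sum_{j \geq 1} |\fq|^{-j/k}\Big) \prod_{\fq \nmid n} \Big(1 + n \sum_{j \geq k + 1} |\fq|^{-j/k}\Big)
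\]
and the factors of the second product are $1 + O(|\fq|^{-1 - 1/k})$. Hence $N(X, G, K) \ll W(X^{1/k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
For $\fd \in \mathcal{D}$ and $C \in \Cl^r$, let $M(\fd, C)$ be the maximum of $\# E(\fd, \ba)$ over the $\fd$-admissible tuples $\ba$ of class $C$. It is finite by Proposition \ref{pPartition}. By Proposition \ref{pPeriodic} it is attained by every such tuple that is full. The other tuples contribute $o(W(x))$ to $S_\fd(x)$, so for fixed $\fd$ Lemma \ref{lSieve} yields
\[
\lim_{x \to \infty} \frac{S_\fd(x)}{W(x)} = \frac{\lambda(\fd)}{|\fd|^{1/k}} \sum_{C \in \Cl^r} M(\fd, C).
\]
The summable bound \eqref{eDominate} allows us to apply dominated convergence to \eqref{eSplit}. We obtain $N(X, G, K) = (c + o(1)) X^{1/k} (\log X)^{r - 1}$, where
\begin{equation}
\label{eConstant}
c = \frac{1}{k^{r - 1} \, \# \Aut(G)} \sum_{\fd \in \mathcal{D}} \frac{\lambda(\fd)}{|\fd|^{1/k}} \sum_{C \in \Cl^r} M(\fd, C) < \infty.
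\end{equation}
All terms are non-negative. By Shafarevich's theorem some $E(\fd, \ba)$ is non-empty, so some $M(\fd, C)$ is positive. Since $\lambda(\fd) > 0$, we conclude that $c > 0$.
\end{proof}

\begin{remark}
Take $K = \Q$ and $G = \Z/2\Z$. Then $\Cl = (\Z/8\Z)^\times/\{\pm 1\}$ has order $2$. Only $\fd = (1), (4), (8)$ contribute, with $M(\fd, C) = 1, 1, 2$ respectively and $\lambda(\fd) = 2/\pi^2$. So \eqref{eConstant} gives the familiar value $c = 6/\pi^2$.
\end{remark}

\end{document}
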